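\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Stein kernels and the sharp Wasserstein rate in the log-concave central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the normalized sum of $n$ i.i.d.\ isotropic log-concave vectors in $\R^d$ is within $C(\sqrt d+p)/\sqrt n$ of the Gaussian in the Wasserstein distance of order $p$, and that this is sharp up to the universal constant $C$ for every $n$, $d$ and $p$. A single coupling works for all $p$ and all Euclidean seminorms, and the summands need not have the same law. The proof combines the recent solution of the Kannan--Lov\'asz--Simonovits conjecture with a Hilbert--Schmidt regularity estimate for Stein kernels.
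\end{abstract}

\section{Introduction}

Stein kernels turn integration by parts formulas into rates of convergence. Given a centered random vector $X$ in $\R^d$, a matrix field $\tau$ is a Stein kernel for its law if
\begin{equation}\label{eq_stein}
\E[Xf(X)]=\E[\tau(X)\nabla f(X)]
\end{equation}
for all smooth compactly supported $f:\R^d\to\R$. The standard Gaussian measure $\gamma$ corresponds to $\tau=\id$. Ledoux, Nourdin and Peccati \cite{LNP15} showed that moments of $\tau-\id$ bound the distance to $\gamma$ in the Wasserstein metrics
$$W_p(\mu,\nu):=\inf\big\{(\E|X-Y|^p)^{1/p}\;;\;X\sim\mu,\ Y\sim\nu\big\}.$$
Since kernels are averaged under convolution, the central limit theorem becomes a law of large numbers for random matrices.

Let $\mu$ be log-concave and isotropic (centered, with identity covariance), and let $\mu_n$ be the law of $n^{-1/2}\sum_{i\le n}X_i$ for independent $X_i$ with law $\mu$. Fathi \cite{Fat19} built Stein kernels from moment maps, and deduced in his Theorem 3.3 that $W_p(\mu_n,\gamma)\le Cp^4d/\sqrt n$. Fang and Koike \cite{FK24} improved on this. Now that the Kannan--Lov\'asz--Simonovits (KLS) conjecture has been proved \cite{BKL26,SZ26,BK26}, their bound is of order $p\sqrt{d/n}$ when $n$ is large compared to $p$ and $\log d$.

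Our purpose is to determine the worst-case distance in the whole range of parameters. We shall prove that, with universal constants $c,C>0$,
\begin{equation}\label{eq_intro}
c\,\frac{\sqrt d+p}{\sqrt n}\;\le\;\sup_\mu W_p(\mu_n,\gamma)\;\le\;C\,\frac{\sqrt d+p}{\sqrt n}\qquad\text{for all }n,d,p\ge1,
\end{equation}
where the supremum runs over isotropic log-concave measures on $\R^d$. The contributions of the dimension and of the exponent thus add up, instead of multiplying. For $n=1$ the upper bound amounts to Paouris' inequality $(\E|X|^p)^{1/p}\le C(\sqrt d+p)$ \cite{Pao06}, so \eqref{eq_intro} says that this inequality persists for the error in the central limit theorem.

To separate $p$ from $d$, moment bounds on a kernel are not enough: we need to know that it is concentrated. In Section \ref{sect_kernels} we show that, after a Gaussian smoothing, the kernel given by the Langevin semigroup is an integral of matrix fields that are Lipschitz for the Hilbert--Schmidt norm, with a dimension-free constant. In Section \ref{sect_clt} we state and prove the main result, Theorem \ref{thm_main}. The other ingredients are a decoupling argument for the operator norm and, when $p>n$, a concentration inequality for the score. Section \ref{sect_lower} contains the lower bound.

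\section{Stein kernels and the Langevin semigroup}\label{sect_kernels}

\subsection{Log-concave measures and concentration}

We write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for a random vector $\xi$, and $B^*$ for the transpose of a matrix $B$. The Jacobian matrix $\nabla F$ has rows $\nabla F_j$. Except when a coupling is being discussed, $Z$, $Z_i$ and $G$ are standard Gaussian vectors independent of everything else.

The following result is Theorem 1.1 of \cite{BKL26}; see also \cite{SZ26,BK26}.

\begin{theorem}[KLS theorem]\label{thm_kls}
There is a universal constant $\kappa\ge1$ such that every isotropic log-concave vector $X$, in any dimension, satisfies $\Var f(X)\le\kappa\,\E|\nabla f(X)|^2$ for all locally Lipschitz $f$.
\end{theorem}

From now on, $C$ denotes a constant that depends only on $\kappa$ and may change from line to line.

\begin{remark}
We shall only apply Theorem \ref{thm_kls} to vectors $\sqrt{1-s^2}X_i+sZ$, where the $X_i$ are the summands in isotropic position. Their Poincar\'e constants are at most those of the $X_i$. Hence, independently of the preprints \cite{BKL26,SZ26,BK26}, all our results hold with constants depending only on the largest Poincar\'e constant of the $X_i$.
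\end{remark}

We shall use three standard inequalities, in which $p\ge2$. The first is the moment form of a result of Bobkov and Ledoux \cite[Corollary 3.2]{BL97}, whose proof by tensorization allows distinct factors. Let $X_1,\dots,X_n$ be independent, with Poincar\'e constants at most $\kappa$. If $F$ is $\alpha$-Lipschitz on $(\R^d)^n$ and $\beta$-Lipschitz in each of its $n$ variables, then
\begin{equation}\label{eq_bl}
\|F(X_1,\dots,X_n)-\E F\|_p\le C(\alpha\sqrt p+\beta p).
\end{equation}
The second is Bernstein's inequality in Euclidean spaces \cite[Theorem 3.3]{Pin94}. If $\zeta_i$ are independent centered vectors with $\sum_i\E|\zeta_i|^k\le k!\,v\,b^{k-2}$ for all integers $k\ge2$, then
\begin{equation}\label{eq_bern}
\Big\|\sum_i\zeta_i\Big\|_p\le C(\sqrt{pv}+pb).
\end{equation}
For the third, define for a matrix $B$, possibly random,
$$\cN_p(B):=\|B\|_{\HS}+\sqrt p\,\|B\|_{\op},\qquad [B]_p:=\|\cN_p(B)\|_p.$$
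Gaussian concentration gives the upper bound, and testing on one direction and on the second moment gives the lower bound, in
\begin{equation}\label{eq_gauss}
C^{-1}[B]_p\le\|BZ\|_p\le C[B]_p.
\end{equation}
Note that $\cN_p$ is a norm, that $\cN_p(B^*)=\cN_p(B)$, and that $\cN_p(BA)\le\cN_p(B)\|A\|_{\op}$.

\subsection{The kernels and their regularity}

For $0<s\le1$, we call a random vector \emph{$s$-regular} if it is isotropic and has a density $e^{-V}$, with $V$ smooth and $0\le\Hess V\le s^{-2}\id$. If $X$ is isotropic and log-concave, then $Y=\sqrt{1-s^2}X+sZ$ is $s$-regular. Indeed, $Y$ is log-concave by Pr\'ekopa's theorem, and $\Hess V(y)=s^{-2}(\id-\Cov(Z\,|\,Y=y))$.

Let $X$ be $s$-regular, and let $(P_t)$ be the semigroup with generator $L=\Delta-\nabla V\cdot\nabla$. We set
$$g_t:=P_t(\mathrm{id}):\R^d\to\R^d,\qquad M_t:=\nabla g_t,\qquad g_\infty:=0.$$

\begin{theorem}\label{thm_kernel}
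Let $X$ be $s$-regular.
\begin{enumerate}
\item[(a)] For all $t\ge0$ we have $\|M_t\|_{\op}\le1$ everywhere, and for unit vectors $\theta$,
$$\E(\theta\cdot g_t(X))^2\le e^{-2t/\kappa},\qquad \E|M_t(X)^*\theta|^2\le e^{-2t/\kappa}.$$
\item[(b)] For $0<T\le\infty$, the field $\tau=\int_0^TM_t\,dt$ satisfies, for all Lipschitz $f$,
$$\E[Xf(X)]=\E[\tau(X)\nabla f(X)]+\E[g_T(X)f(X)],$$
and $\|\E\tau(X)-\id\|_{\op}\le e^{-T/\kappa}$.
\item[(c)] For all $t\ge0$ and $x,y\in\R^d$,
$$\|M_t(x)-M_t(y)\|_{\HS}\le\frac3s\,|x-y|.$$
\end{enumerate}
\end{theorem}

For $T=\infty$, the field $\tau$ is the Stein kernel of Courtade, Fathi and Pananjady \cite{CFP19}. Semigroup representations and $L^p$ bounds for such kernels were studied by Arras and Houdr\'e \cite{AH22}, and parts (a) and (b) are standard. The point of the statement is (c), which involves neither the dimension nor the third derivatives of $V$.

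\begin{proof}
Let $dx_t=\sqrt2\,dB_t-\nabla V(x_t)dt$, and let $J_{r,t}$ be the Jacobian matrix of the flow between times $r\le t$. It satisfies $J_{r,r}=\id$ and
$$\partial_tJ_{r,t}=-\Hess V(x_t)J_{r,t},\qquad \partial_rJ_{r,t}=J_{r,t}\Hess V(x_r).$$
By convexity $\|J_{r,t}\|_{\op}\le1$, so $M_t(x)=\E[J_{0,t}\,|\,x_0=x]$ is a contraction.

The function $\ell(x)=\theta\cdot x$ is centered, and both its $L^2$ norm and its Dirichlet energy equal $1$. Since $-L$ has spectral gap at least $1/\kappa$, the spectral theorem gives $\E(P_t\ell)^2\le e^{-2t/\kappa}$ and $\E|\nabla P_t\ell|^2\le e^{-2t/\kappa}$. This proves (a).

For (b), we multiply $\ell-P_T\ell=-\int_0^TLP_t\ell\,dt$ by $f$ and integrate by parts. The case $T=\infty$ follows using (a). Linear test functions give $\id-\E\tau(X)=\E[g_T(X)X^*]$, whose operator norm is at most $e^{-T/\kappa}$ by (a) and the Cauchy--Schwarz inequality.

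For (c), fix $t>0$ and a unit vector $u$, and let $h=\min(t,s^2)$. We have $J_{0,t}=J_{h,t}-\int_0^hJ_{r,t}\Hess V(x_r)dr$, so by the Markov property
\begin{equation}\label{eq_duhamel}
M_tu=P_h(M_{t-h}u)-\int_0^hP_r\big(M_{t-r}(\Hess V)u\big)\,dr.
\end{equation}
As $V$ is convex, the reverse local Poincar\'e inequality $|\nabla P_rf|^2\le(2r)^{-1}P_r(f^2)$ holds \cite[Theorem 4.7.2]{BGL14}. Summing over components, every bounded vector field $F$ satisfies
$$\|\nabla P_rF\|_{\HS}\le(2r)^{-1/2}\sup|F|.$$
The first term in \eqref{eq_duhamel} is constant if $h=t$, and otherwise $h=s^2$. In both cases,
$$\|\nabla(M_tu)\|_{\HS}\le\frac1{\sqrt2\,s}+\frac1{s^2}\int_0^h\frac{dr}{\sqrt{2r}}\le\frac3s.$$
Finally $g_t$ is smooth by parabolic regularity, and the symmetry of second derivatives gives $\nabla(M_tu)=\nabla\partial_ug_t=\partial_uM_t$.
\end{proof}

\section{Rates of convergence in the central limit theorem}\label{sect_clt}

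Throughout this section, $\xi_1,\dots,\xi_n$ are independent centered log-concave vectors in $\R^d$, and $0<\delta\le1$ is such that
\begin{equation}\label{eq_setting}
\sum_i\Cov(\xi_i)=\id,\qquad \Cov(\xi_i)\le\delta^2\id\quad\text{for all }i.
\end{equation}
The i.i.d.\ case corresponds to $\delta=n^{-1/2}$. We write $\xi_i=D_iX_i$, where $D_i=\Cov(\xi_i)^{1/2}$ and the $X_i$ are independent, isotropic and log-concave. (If $D_i$ is singular, we give $X_i$ an independent Gaussian component in $\ker D_i$.) Thus $\sum D_i^2=\id$ and $\|D_i\|_{\op}\le\delta$. Let
$$S:=\sum_i\xi_i,\qquad S_t:=e^{-t}S+\sqrt{1-e^{-2t}}\,Z.$$
If $e^{-V_t}$ is the density of $S_t$, its score relative to $\gamma$ is $\rho_t(y):=y-\nabla V_t(y)$.

The first step goes back to Otto and Villani \cite{OV00}, and the flow behind it was studied by Kim and Milman \cite{KM12}. Fang and Koike \cite{FK24} used a similar bound for one-dimensional projections. We recall the proof in Section \ref{sect_coupling}.

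\begin{proposition}\label{prop_coupling}
There is a coupling of $S$ with $Z\sim\gamma$ such that, for all $p\ge1$ and all matrices $A$ with $d$ columns,
$$\|A(S-Z)\|_p\le\int_0^1\|A\rho_t(S_t)\|_p\,dt+\|A\rho_1(S_1)\|_p.$$
\end{proposition}

Most of the work goes into the next two estimates, which we shall prove in Sections \ref{sect_sums} to \ref{sect_large}. In both of them,
\begin{equation}\label{eq_normal}
\|A\|_{\op}=1,\qquad a:=\|A\|_{\HS}\ge1,\qquad 0<t\le1,\qquad s:=\sqrt{1-e^{-t}}.
\end{equation}

\begin{proposition}\label{prop_small}
If $2\le p\le\delta^{-2}$, then
$$s\,\|A\rho_t(S_t)\|_p\le C\delta\Big(a+p+\sqrt p\,\min\Big\{a,\frac{\log(ap)}s\Big\}\Big).$$
\end{proposition}

\begin{proposition}\label{prop_large}
For all $p\ge2$, we have $s\,\|A\rho_t(S_t)\|_p\le C(\delta a+\sqrt p+\delta p)$.
\end{proposition}

Together, they lead to our main result.

\begin{theorem}\label{thm_main}
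Under assumption \eqref{eq_setting}, there is a coupling of $S$ with $Z\sim\gamma$ such that, for all $p\ge1$ and all matrices $A$ with $d$ columns,
$$\|A(S-Z)\|_p\le C\delta\,\big(\|A\|_{\HS}+p\,\|A\|_{\op}\big),$$
where $C$ is a universal constant.
\end{theorem}

Any centered log-concave vector with covariance $\Sigma$ is the image of an isotropic one by $\Sigma^{1/2}$. Taking $A=\Sigma^{1/2}$, we get a dimension-free statement, which contains the upper bound in \eqref{eq_intro}.

\begin{corollary}\label{cor_main}
Let $\mu$ be a centered log-concave measure with covariance $\Sigma$, and let $\gamma_\Sigma$ be the centered Gaussian measure with the same covariance. Then for all $n\ge1$ and $p\ge1$,
$$W_p(\mu_n,\gamma_\Sigma)\le C\,\frac{\sqrt{\Tr\Sigma}+p\,\|\Sigma\|_{\op}^{1/2}}{\sqrt n}.$$
\end{corollary}

For $p=2$ and $\Sigma=\id$, this rate follows from \cite{CFP19} and Theorem \ref{thm_kls}, or from the bound of Chen and Klartag \cite{CK26} on Fathi's kernel. For general $p$, the closest earlier result is Theorem 1.2 of Fang and Koike \cite{FK24}. Combined with Theorem \ref{thm_kls}, it gives
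\begin{equation}\label{eq_fk}
W_p(\mu_n,\gamma_\Sigma)\le C\sqrt{\Tr\Sigma}\left(\frac p{\sqrt n}+\frac{p^{3/2}\log(2d)}n+\frac{p^{5/2}}{n\sqrt{\log(2d)}}\right).
\end{equation}
Corollary \ref{cor_main} removes the last two terms and, in the isotropic case, divides the first one by a factor of order $\min(p,\sqrt d)$. In particular, the rate $\sqrt{d/n}$ holds with a universal constant all the way up to $p=\sqrt d$. The bounds of \cite{Bon20,FSWW26} require only moment assumptions, but they are at least linear in the dimension.

Since one coupling serves for all $p$, Markov's inequality gives in the isotropic i.i.d.\ case
$$\mathbb P\Big(|S-Z|\ge C\,\frac{\sqrt d+r}{\sqrt n}\Big)\le e^{-r}\qquad\text{for all }r\ge1.$$
The same coupling satisfies $\|\theta\cdot(S-Z)\|_p\le Cp/\sqrt n$ for every unit vector $\theta$ and every $p\ge1$. This removes the analogous two terms from \cite[Theorem 2.1]{FK24}.

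\begin{proof}[Proof of Theorem \ref{thm_main}]
We use the coupling of Proposition \ref{prop_coupling}. We may assume that $p\ge2$ and $\|A\|_{\op}=1$. In the notation \eqref{eq_normal}, we have $dt=2s\,ds/(1-s^2)\le2e\,s\,ds$ for $t\le1$, and $s$ is a numerical constant at $t=1$.

If $p\ge\delta^{-2}$, then $\sqrt p\le\delta p$, and the result follows from Proposition \ref{prop_large}. If $p\le\delta^{-2}$, splitting the integral at $s=1/a$ gives
$$\int_0^1\min\Big\{a,\frac{\log(ap)}s\Big\}\,ds\le1+\log(ap)\log a.$$
Proposition \ref{prop_small} then yields
$$\|A(S-Z)\|_p\le C\delta\big(a+p+\sqrt p\,\log(ap)(1+\log a)\big).$$
This is at most $C\delta(a+p)$, because $\log(ap)(1+\log a)\le C\sqrt{a+p}$.
\end{proof}

\subsection{Sums of Stein kernels}\label{sect_sums}

Until the end of Section \ref{sect_large}, we fix $A$, $a$, $t$ and $s$ as in \eqref{eq_normal}, and $p\ge2$. We use one part of the Gaussian noise to regularize the summands. With $\sigma=\sqrt{1-s^2}=e^{-t/2}$, set
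$$\tilde X_i:=\sigma X_i+sZ_i,\qquad Y:=\sigma\sum_iD_i\tilde X_i+sZ.$$
The $\tilde X_i$ and $Y$ are $s$-regular, and $Y$ has the law of $S_t$. We write $\rho=\rho_t$ and $V=V_t$.

Let $g_{i,r}$ and $M_{i,r}$ be the fields of Theorem \ref{thm_kernel} for $\tilde X_i$, at time $r$. For an interval $J\subset[0,\infty]$ and a set $I\subset\{1,\dots,n\}$, define
$$\tau_i^J:=\int_JM_{i,r}(\tilde X_i)\,dr,\qquad N_I^J:=\sum_{i\in I}D_i(\tau_i^J-\E\tau_i^J)D_i,\qquad R_T:=\sum_iD_i\,g_{i,T}(\tilde X_i).$$
We omit $I$ when it is the full set. The next lemma is the representation of the score from \cite{LNP15}, with a remainder term.

\begin{lemma}\label{lem_score}
For $0<T\le\infty$,
$$s\,\|A\rho(Y)\|_p\le C[AN^{[0,T]}]_p+Ce^{-T/\kappa}\cN_p(A)+\|AR_T\|_p,$$
where the last two terms vanish if $T=\infty$.
\end{lemma}

\begin{proof}
Let $K=\sum_iD_i\tau_i^{[0,T]}D_i-\id$, and let $f$ be smooth and compactly supported. Integration by parts in $Z$, and Theorem \ref{thm_kernel}(b) in each $\tilde X_i$, give
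\begin{align*}
\E[\rho(Y)f(Y)]&=\E[Yf(Y)-\nabla f(Y)]=\sigma\sum_i\E[D_i\tilde X_if(Y)]-\sigma^2\E\nabla f(Y)\\
&=\sigma^2\E[K\nabla f(Y)]+\sigma\E[R_Tf(Y)]=\E\Big[\Big(\frac{\sigma^2}sKZ+\sigma R_T\Big)f(Y)\Big].
\end{align*}
Hence $\rho(Y)=\E[s^{-1}\sigma^2KZ+\sigma R_T\,|\,Y]$. Moreover, $K-N^{[0,T]}=\sum D_i(\E\tau_i^{[0,T]}-\id)D_i$ has operator norm at most $e^{-T/\kappa}$, because $\sum|D_iu||D_iv|\le|u||v|$. We conclude with Jensen's inequality and \eqref{eq_gauss}.
\end{proof}

\begin{lemma}\label{lem_rough}
If $J\subset[T,\infty]$ with $T\ge0$, then for every $I$ and every deterministic matrix $B$ with $d$ columns,
$$[BN_I^J]_p\le C\big(\delta\sqrt p\,e^{-T/\kappa}+\delta^2p\big)\,\cN_p(B).$$
\end{lemma}

\begin{proof}
For a unit vector $w$ and $k\ge2$, Theorem \ref{thm_kernel}(a) gives $\E|M_{i,r}(\tilde X_i)^*w|^k\le e^{-2r/\kappa}$. Therefore
$$\|(\tau_i^J)^*w\|_k\le\int_T^\infty e^{-2r/(k\kappa)}dr=\frac{k\kappa}2\,e^{-2T/(k\kappa)}.$$
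Given a unit vector $\theta$, the vectors $\zeta_i=D_i(\tau_i^J-\E\tau_i^J)^*D_i\theta$ thus satisfy
$$\sum_i\E|\zeta_i|^k\le(k\kappa\delta)^ke^{-2T/\kappa}\sum_i|D_i\theta|^k\le k!\,(e\kappa)^k\,\delta^{2k-2}e^{-2T/\kappa}.$$
By \eqref{eq_bern} and homogeneity, for all $\theta\in\R^d$,
$$\|(N_I^J)^*\theta\|_p\le C\big(\delta\sqrt p\,e^{-T/\kappa}+\delta^2p\big)|\theta|.$$
We apply this to $\theta=B^*G$ conditionally on $G$, and use \eqref{eq_gauss} on both sides.
\end{proof}

When $p\le\delta^{-2}$, this gives $[AN^J]_p\le C\delta(a\sqrt p+p)$. The next lemma removes the factor $\sqrt p$ in front of $a$.

\begin{lemma}\label{lem_fine}
If $p\le\delta^{-2}$ and $0<T<\infty$, then
$$[AN^{[0,T]}]_p\le C\delta\Big(a+p+\frac{T\sqrt p}s\Big).$$
\end{lemma}

\begin{proof}
We drop the superscript $[0,T]$ and set $\Lambda=[AN]_p$, which is finite.

We first bound the Hilbert--Schmidt norm. As a function of $(\tilde X_1,\dots,\tilde X_n)$, the quantity $F=\|AN\|_{\HS}$ is the supremum over $\|U\|_{\HS}=1$ of
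$$F_U=\sum_i\langle D_iA^*UD_i,\tau_i-\E\tau_i\rangle_{\HS}.$$
By Theorem \ref{thm_kernel}(c), the $i$-th term is Lipschitz with constant $3T\delta\|UD_i\|_{\HS}/s$. We have $\sum\|UD_i\|_{\HS}^2=1$ and $\|UD_i\|_{\HS}\le\delta$. So every $F_U$, and hence $F$, satisfies the assumptions of \eqref{eq_bl} with $\alpha=3T\delta/s$ and $\beta=\delta\alpha$. Also, $\E F\le[AN]_2\le C\delta a$ by Lemma \ref{lem_rough}. Since $\delta p\le\sqrt p$, we obtain
\begin{equation}\label{eq_hs}
\|F\|_p\le C\delta\big(a+T\sqrt p/s\big).
\end{equation}

We now turn to the operator norm. Let $H_i=AD_i(\tau_i-\E\tau_i)D_i$. Since $\|\tau_i\|_{\op}\le T$, we have $\sum H_i^*H_i\le4T^2\delta^2\sum D_i^2=4T^2\delta^2\id$. The off-diagonal terms are handled by the usual decoupling identity
$$\sum_{i\ne j}H_i^*H_j=4\cdot2^{-n}\sum_{I\subset\{1,\dots,n\}}(AN_I)^*AN_{I^c}.$$
For fixed $I$, the matrix $B=(AN_I)^*A$ is independent of $N_{I^c}$. Applying Lemma \ref{lem_rough} conditionally on $B$, we get
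$$\big\|\,\|BN_{I^c}\|_{\op}\big\|_p\le p^{-1/2}[BN_{I^c}]_p\le C\delta[B]_p\le C\delta[AN_I]_p\le C\delta\Lambda.$$
The last step is Jensen's inequality, since $N_I=\E[N\,|\,(\tilde X_i)_{i\in I}]$. Consequently,
$$\big\|\,\|AN\|_{\op}\big\|_p^2=\Big\|\,\Big\|\sum_{i,j}H_i^*H_j\Big\|_{\op}\Big\|_{p/2}\le4T^2\delta^2+C\delta\Lambda.$$
It follows that $\Lambda\le\|F\|_p+2T\delta\sqrt p+C\sqrt{p\delta\Lambda}$, and so $\Lambda\le2\|F\|_p+4T\delta\sqrt p+C\delta p$. Together with \eqref{eq_hs}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem_remainder}
If $\eta:=e^{-T/\kappa}\le1/a$, then $\|AR_T\|_p\le C(a\sqrt{p\eta}+\delta p)$.
\end{lemma}

\begin{proof}
Let $\zeta_i=AD_i\,g_{i,T}(\tilde X_i)$, which is centered. Set $b_i=\|AD_i\|_{\HS}$ and $m_i=\min(b_i,\delta)$, and note that $\sum b_i^2=a^2$ and $b_i\le\delta a$. By Theorem \ref{thm_kernel}(a), we have $\|\zeta_i\|_2\le\eta b_i\le m_i$, and $|\zeta_i|$ is a Lipschitz function of $\tilde X_i$ with constant $\|AD_i\|_{\op}\le m_i$. Inequality \eqref{eq_bl} with a single factor gives $\|\zeta_i\|_q\le Cqm_i$ for $q\ge2$. Hence, for $k\ge2$,
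$$\sum_i\E|\zeta_i|^k\le\sum_i\|\zeta_i\|_2\,\|\zeta_i\|_{2k-2}^{k-1}\le(Ck)^{k-1}\eta\,a^2\delta^{k-2},$$
and \eqref{eq_bern} applies with $v=C\eta a^2$ and $b=C\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_small}}

Lemma \ref{lem_score} with $T=\infty$ and Lemma \ref{lem_rough} give $s\|A\rho(Y)\|_p\le C\delta(a\sqrt p+p)$. This is the claim when the minimum equals $a$.

For the other bound, take $T=2\kappa\log(ap)$, so that $\eta=e^{-T/\kappa}=(ap)^{-2}$. By Lemma \ref{lem_fine}, it is enough to show that
\begin{equation}\label{eq_goal}
s\,\|A\rho(Y)\|_p\le C[AN^{[0,T]}]_p+C\delta(a+p).
\end{equation}

If $\delta\le1/p$, we use Lemma \ref{lem_score} with the infinite time horizon, and write $N^{[0,\infty]}=N^{[0,T]}+N^{[T,\infty]}$. By Lemma \ref{lem_rough},
$$[AN^{[T,\infty]}]_p\le C(\delta\sqrt p\,\eta+\delta^2p)(a+\sqrt p)\le C\delta(a+\sqrt p),$$
which proves \eqref{eq_goal}.

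If $\delta>1/p$, we use Lemma \ref{lem_score} with the horizon $T$. We have $\eta\,\cN_p(A)\le\delta(a+\sqrt p)$, and Lemma \ref{lem_remainder} gives $\|AR_T\|_p\le C(p^{-1/2}+\delta p)\le C\delta p$. So \eqref{eq_goal} holds in this case too. \qed

\subsection{Proof of Proposition \ref{prop_large}}\label{sect_large}

Let $F(y)=|A\rho(y)|$. Lemmas \ref{lem_score} and \ref{lem_rough}, with exponent $2$, give $s\,\E F(Y)\le C\delta a$. It remains to prove that
\begin{equation}\label{eq_conc}
\|F(Y)-\E F(Y)\|_p\le\frac Cs(\sqrt p+\delta p).
\end{equation}
The Lipschitz constant of $F$ may be of order $s^{-2}$, which is too large. We shall gain a factor $s$ by conditioning on $Y'=Y+G$ and using the Pr\'ekopa--Leindler inequality, in the manner of Maurey \cite{Mau91} and Bobkov and Ledoux \cite{BL00}.

Given $Y'=z$, the density of $Y$ is proportional to $e^{-\Phi}$, where $\Phi(y)=V(y)+|y-z|^2/2$. Since $V$ is convex and $\nabla V$ is $s^{-2}$-Lipschitz, we have the classical inequality
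$$V(x)-V(m)-\nabla V(m)\cdot(x-m)\ge\frac{s^2}2|\nabla V(x)-\nabla V(m)|^2.$$
As $\rho(x)=x-\nabla V(x)$ and $s\le1$, it implies
$$\Phi(x)-\Phi(m)-\nabla\Phi(m)\cdot(x-m)\ge\frac{s^2}4|\rho(x)-\rho(m)|^2.$$
We average this over two points $x,y$ with midpoint $m$, and get
$$\frac{\Phi(x)+\Phi(y)}2-\Phi(m)\ge\frac{s^2}{16}|\rho(x)-\rho(y)|^2\ge\frac{s^2}{16}\big(F(x)-F(y)\big)^2.$$
For $\lambda\in\R$, maximizing over the value of $F(x)-F(y)$ gives
$$\big(e^{\lambda F(x)-\Phi(x)}\,e^{-\lambda F(y)-\Phi(y)}\big)^{1/2}\le e^{\lambda^2/s^2}e^{-\Phi(m)}.$$
By the Pr\'ekopa--Leindler inequality, $\E[e^{\lambda F(Y)}|Y']\,\E[e^{-\lambda F(Y)}|Y']\le e^{2\lambda^2/s^2}$. Setting $h(z)=\E[F(Y)\,|\,Y'=z]$ and applying Jensen's inequality to the second factor, we find
$$\E\big[e^{\lambda(F(Y)-h(Y'))}\,\big|\,Y'\big]\le e^{2\lambda^2/s^2}.$$
In particular,
\begin{equation}\label{eq_cond}
\|F(Y)-h(Y')\|_p\le C\sqrt p/s,\qquad \Var(F(Y)\,|\,Y')\le4/s^2.
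\end{equation}

Differentiating under the integral sign gives $\nabla h(z)=\Cov(F(Y),Y\,|\,Y'=z)$. Since $\Hess\Phi\ge\id$, the Brascamp--Lieb inequality gives $\Cov(Y\,|\,Y')\le\id$. Hence $h$ is $(2/s)$-Lipschitz, by \eqref{eq_cond} and the Cauchy--Schwarz inequality.

Now $Y'$ has the law of $\sqrt2\sum D_iX_i'$, where the vectors $X_i'=(\sigma^2X_i+\sqrt{2-\sigma^4}\,Z_i)/\sqrt2$ are isotropic and log-concave. The map $(x_i)\mapsto\sum D_ix_i$ is $1$-Lipschitz, and $\delta$-Lipschitz in each variable. So \eqref{eq_bl} yields
\begin{equation}\label{eq_h}
\|h(Y')-\E h(Y')\|_p\le\frac Cs(\sqrt p+\delta p).
\end{equation}
Adding \eqref{eq_cond} and \eqref{eq_h} proves \eqref{eq_conc}. \qed

\begin{remark}
Suppose that $\mu=e^{-V}dx$ is isotropic with $\Hess V\ge\epsilon\id$, as in \cite[Theorem 3.4]{Fat19} and \cite[Theorem 1.4]{FK24}. Then $Y'$ is a $\sqrt2$-Lipschitz image of an $\epsilon$-uniformly log-concave vector. By Gaussian concentration, the right-hand side of \eqref{eq_h} can be replaced by $C\sqrt{p/\epsilon}/s$. Together with Proposition \ref{prop_coupling} and Theorem \ref{thm_main}, this gives
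$$W_p(\mu_n,\gamma)\le C\left(\sqrt{\frac dn}+\min\Big\{\frac p{\sqrt n},\sqrt{\frac p\epsilon}\Big\}\right).$$
\end{remark}

\subsection{Proof of Proposition \ref{prop_coupling}}\label{sect_coupling}

The laws $\nu_t$ of $S_t$ solve the Fokker--Planck equation $\partial_t\nu_t=\operatorname{div}(\nu_t\rho_t)$. For $t\in[\epsilon,1/\epsilon]$ the fields $\rho_t$ are smooth and uniformly Lipschitz, since $0\le\Hess V_t\le(1-e^{-2t})^{-1}\id$. Hence the solution of $\dot y_t=-\rho_t(y_t)$ started from $y_\epsilon\sim\nu_\epsilon$ has law $\nu_t$ at time $t$ \cite[Theorem 5.34]{Vil03}. By Minkowski's inequality,
$$\|A(y_\epsilon-y_{1/\epsilon})\|_p\le\int_0^\infty\|A\rho_t(S_t)\|_p\,dt.$$
As $\epsilon\to0$, the laws of $(y_\epsilon,y_{1/\epsilon})$ converge weakly, along a subsequence, to a coupling of $S$ and $Z$. This coupling does not depend on $A$ or $p$, and it inherits the bound by lower semicontinuity.

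For $t>1$, we realize $S_t$ as $e^{1-t}S_1+\sqrt{1-e^{2-2t}}\,G$. Integration by parts in $G$ and in $S_1$ gives
$$\E[S_tf(S_t)-\nabla f(S_t)]=e^{1-t}\,\E[\rho_1(S_1)f(S_t)],$$
that is, $\rho_t(S_t)=e^{1-t}\E[\rho_1(S_1)\,|\,S_t]$. The integral over $[1,\infty)$ is therefore at most $\|A\rho_1(S_1)\|_p$. \qed

\section{Optimality of the rate}\label{sect_lower}

Products of exponential laws show that Corollary \ref{cor_main} is sharp for every choice of its parameters. For fixed $p$, the role of a nonzero third moment in such lower bounds is well known \cite{Rio11,FK24}. We give a direct argument, because we need uniformity in $p$.

\begin{proposition}\label{prop_lower}
There is a universal constant $c>0$ with the following property. For every covariance matrix $\Sigma$, there is a centered log-concave measure $\mu$ with covariance $\Sigma$ such that, for all $n\ge1$ and $p\ge1$,
$$W_p(\mu_n,\gamma_\Sigma)\ge c\,\frac{\sqrt{\Tr\Sigma}+p\,\|\Sigma\|_{\op}^{1/2}}{\sqrt n}.$$
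\end{proposition}

\begin{proof}
We may assume that $\Sigma$ is diagonal. Let $\mu$ be the law of $(\sqrt{\Sigma_{jj}}\,(E_j-1))_{j\le d}$, where the $E_j$ are independent standard exponential variables. Let $\Gamma_n$ be a sum of $n$ such variables, let $S=(\Gamma_n-n)/\sqrt n$, and let $w_p$ be the $W_p$ distance between $S$ and a standard Gaussian variable $Z$.

Every random vector $\zeta$ satisfies $\|\zeta\|_p\ge\max_j\|\zeta_j\|_p$ and $\|\zeta\|_p^2\ge\sum_j(\E|\zeta_j|)^2$. Therefore
$$W_p(\mu_n,\gamma_\Sigma)\ge\max\big\{w_1\sqrt{\Tr\Sigma},\ w_p\|\Sigma\|_{\op}^{1/2}\big\},$$
and it is enough to prove that $w_p\ge cp/\sqrt n$ for all $p\ge1$.

For $p=1$, we compute $\E e^{iS}=(1+1/n)^{-n/2}e^{-i\vartheta}$, where
$$\vartheta=\sqrt n-n\arctan(n^{-1/2})\in\Big[\frac2{15\sqrt n},\frac1{3\sqrt n}\Big].$$
Since $\sin$ is odd and $1$-Lipschitz, $w_1\ge|\E\sin S|\ge c/\sqrt n$.

For $2\le p\le n$, let $\lambda=\sqrt p/4$ and
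$$\psi(\lambda)=\log\E e^{\lambda S}=\sum_{k\ge2}\frac{\lambda^k}{k\,n^{k/2-1}},\qquad Q=e^{\lambda S-\psi(\lambda)}.$$
For any coupling of $S$ and $Z$, Jensen's inequality gives
$$e^{\lambda^2/2-\psi(\lambda)}=\E[Qe^{-\lambda(S-Z)}]\ge e^{-\lambda\E[Q(S-Z)]}.$$
Hence $\E[Q(S-Z)]\ge\lambda^2/(3\sqrt n)=p/(48\sqrt n)$. With $q=p/(p-1)\le2$, we also have
$$\log\|Q\|_q=\sum_{k\ge2}\frac{(q^{k-1}-1)\lambda^k}{k\,n^{k/2-1}}\le(q-1)\lambda^2\sum_{k\ge2}\Big(\frac{2\lambda}{\sqrt n}\Big)^{k-2}\le\frac14.$$
H\"older's inequality then yields $w_p\ge cp/\sqrt n$.

For $p\ge100n$, we use $\|\Gamma_n\|_p\ge\|E_1\|_p\ge p/e$ and $\|Z\|_p\le\sqrt p$, so that
$$w_p\ge\|S\|_p-\|Z\|_p\ge\frac p{e\sqrt n}-\sqrt n-\sqrt p\ge\frac p{4\sqrt n}.$$

The remaining ranges $1\le p\le2$ and $n\le p\le100n$ follow from the cases $p=1$ and $p=n$, since $w_p$ is nondecreasing in $p$.
\end{proof}

\end{document}
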